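\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\Pd}{P_{\mathrm{d}}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}

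\title{An Elementary Proof of the Optimal Phase Transition\\ in Noisy Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noise sensitivity of a compressed sensing scheme is its mean-square error per unit of noise variance. For i.i.d.\ inputs drawn from a discrete-continuous mixture, Wu and Verd\'u proved that Gaussian sensing matrices keep the sensitivity bounded at every measurement rate above the weight of the continuous part, and that no encoder does so at a lower rate. This paper gives a short, self-contained proof of their theorem, including non-Gaussian noise and their explicit sensitivity bound. The decoder is least squares, and its analysis reduces to one Gaussian integral and the Cauchy--Binet formula. Neither singular value estimates nor Lipschitz extension is needed. The argument also extends to matrices with i.i.d.\ entries of any fixed distribution with zero mean and finite positive variance.
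\end{abstract}

\section{Introduction}

\subsection{Setup}
A random vector $X^n\in\reals^n$ is to be estimated from $k=\lfloor Rn\rfloor$ noisy measurements
\begin{equation}
Y^k=f(X^n)+\sigma N^k,
\end{equation}
where $f\colon\reals^n\to\reals^k$ is the encoder and $R>0$ is the \emph{measurement rate}. The noise is independent of the input and consists of i.i.d.\ copies of a random variable $N$, normalized to zero mean and unit variance. Its \emph{non-Gaussianness} is the relative entropy $\calD(N)=D(P_N\|\calN(0,1))$. The question is which rates allow an error of order $\sigma^2$ per coordinate as $n\to\infty$.

Throughout, logarithms are natural, $h$ is the binary entropy function, and $\|\cdot\|$ and $\|\cdot\|_{\rF}$ are the Euclidean and Frobenius norms.

\subsection{Signal model}
The entries of $X^n$ are i.i.d.\ copies of a unit-variance random variable $X$ with distribution
\begin{equation}
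P_X=(1-\gamma)\Pd+\gamma\Pc,\qquad 0\le\gamma\le1,
\label{eq:mix}
\end{equation}
where $\Pd$ is discrete, with set of atoms $\calA$, and $\Pc$ is absolutely continuous. The weight $\gamma$ is the information dimension of $X$ \cite{Renyi}, although we do not use this fact.

\subsection{Main contributions}
Wu and Verd\'u \cite[Theorem 10]{WV} showed that the critical rate is $\gamma$ for nonlinear, linear and Gaussian random encoders alike. We state their result in Section~\ref{sec:noisy} and give a new proof in Section~\ref{sec:pf}. Section~\ref{sec:compare} compares it with earlier arguments.

As in \cite{WV}, we start from the observation that $X^n$ typically lies in one of exponentially many affine subspaces of dimension $m\approx\gamma n$. The difficulty is to exclude the continuum of wrong points in each subspace with only $k-m$ spare measurements. The new step, Lemma~\ref{lmm:fit}, integrates over these points. Any $m$ rows of the matrix can serve as coordinates for the integral, and each of the other $k-m$ rows then contributes an independent small factor. The Cauchy--Binet formula accounts for the choice of rows.

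\section{Noisy compressed sensing}
\label{sec:noisy}

\subsection{Definitions}
We use the quantities defined in \cite{WV}. Write $\mmse(U|V)=\E\|U-\E[U|V]\|^2$.

\begin{definition}
Let $\bA$ be a $k\times n$ matrix of i.i.d.\ $\calN(0,\frac1n)$ entries, independent of $(X^n,N^k)$. The distortions of optimal, optimal linear and random linear encoding are
\begin{align}
D^*(X,R,\sigma^2)&=\limsup_{n\to\infty}\frac1n\inf_{f:\,\E\|f(X^n)\|^2\le k}\mmse(X^n|f(X^n)+\sigma N^k),\\
D^*_{\rL}(X,R,\sigma^2)&=\limsup_{n\to\infty}\frac1n\inf_{\bH:\,\|\bH\|_{\rF}^2\le k}\mmse(X^n|\bH X^n+\sigma N^k),\\
D_{\rL}(X,R,\sigma^2)&=\limsup_{n\to\infty}\frac1n\,\mmse(X^n|\bA X^n+\sigma N^k,\bA).
\end{align}
\end{definition}

\begin{definition}
The worst-case noise sensitivity and the phase transition threshold of optimal encoding are
\begin{equation}
\zeta^*(X,R)=\sup_{\sigma^2>0}\frac{D^*(X,R,\sigma^2)}{\sigma^2},\qquad
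\calR^*(X)=\inf\{R>0\colon\zeta^*(X,R)<\infty\}.
\end{equation}
In the same way, $D^*_{\rL}$ defines $\zeta^*_{\rL}$ and $\calR^*_{\rL}$, and $D_{\rL}$ defines $\zeta_{\rL}$ and $\calR_{\rL}$.
\end{definition}

\subsection{Results}

\begin{theorem}[{\cite[Theorem 10]{WV}}]
\label{thm:main}
Let $X$ be distributed as in \eqref{eq:mix} with $H(\Pd)<\infty$, and let $\calD(N)<\infty$. Then
\begin{equation}
\calR^*(X)=\calR^*_{\rL}(X)=\calR_{\rL}(X)=\gamma.
\label{eq:threshold}
\end{equation}
Moreover, for every $R>\gamma$,
\begin{equation}
\zeta_{\rL}(X,R)\le K\triangleq\frac{R^2}{(R-\gamma)^2}\left(\frac R\gamma\right)^{\frac{2\gamma}{R-\gamma}}
\exp\left(\frac{2(1-\gamma)H(\Pd)+2h(\gamma)}{R-\gamma}+1\right),
\label{eq:K}
\end{equation}
where the middle factor equals one if $\gamma=0$.
\end{theorem}

\begin{remark}
In \cite{WV} the bound is displayed for the weak-noise limit of $D_{\rL}/\sigma^2$. The supremum in \eqref{eq:K} dominates that limit. The assumption $\calD(N)<\infty$ enters only in the converse.
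\end{remark}

Whether non-Gaussian i.i.d.\ matrices attain the same threshold was left open in the concluding section of \cite{WV}. Since our proof does not use rotational invariance, it can be adapted to answer this question.

\begin{theorem}
\label{thm:univ}
Let $W$ have zero mean and unit variance, with a distribution that does not depend on $n$. Theorem~\ref{thm:main}, including \eqref{eq:K}, remains true if the entries of $\bA$ are i.i.d.\ copies of $W/\sqrt n$.
\end{theorem}

Theorem~\ref{thm:univ} is proved in Appendix~\ref{app:univ} and plays no role in the proof of Theorem~\ref{thm:main}.

\section{Comparisons to earlier proofs}
\label{sec:compare}

The achievability proof in \cite{WV} passes through the noiseless problem. Edelman's bound on the density of the smallest Wishart eigenvalue \cite{Edelman} gives a large-deviations estimate for the least singular value. This estimate is transferred to affine subspaces and yields a Lipschitz inverse of $\bA$ on a likely set. Kirszbraun's theorem extends the inverse to $\reals^k$, and uniform integrability controls the failure event. The converse uses source-channel separation and the dimension theorems of Kawabata and Dembo \cite{KD} and R\'enyi \cite{Renyi}. From \cite{WV} we keep the union bound over typical subspaces and the comparison with channel capacity. The other ingredients just listed are not needed.

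Other routes to the threshold are considerably longer and have different hypotheses. Donoho, Javanmard and Montanari \cite{DJM} reach it with an efficient algorithm, using spatially coupled matrices and state evolution. Reeves and Pfister \cite{RP} prove the replica formula for Gaussian matrices and noise under fourth-moment and single-crossing conditions. Barbier et al.\ \cite{BKMMZ} prove it for more general channels and matrices with independent entries, under technical assumptions. The weak-noise behavior of that formula requires a further analysis \cite[Theorem 11]{WV}.

Closer to our decoder is residual minimization over a finite codebook \cite{JM,RJEP}. However, the noise amplification in \cite[Theorem 2]{RJEP} diverges as the codebook is refined. Likewise, the number of measurements in the covering bound of \cite{JKDP} grows as $\sigma\to0$. Least squares over large families of models with Gaussian design and noise is analyzed in \cite{Leeb,Verzelen}.

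The devices combined in Lemma~\ref{lmm:fit} are classical. Reducing least squares to square subsystems by Cauchy--Binet goes back to Jacobi \cite{Jacobi} and underlies volume sampling \cite{DWH}. Integration against a Jacobian is the idea of the Kac--Rice formula \cite{AW}, and a Gaussian weight is the usual way to tensorize small-ball estimates \cite{RV}. Our converse is a distance-based form of Fano's inequality (see, e.g., \cite{DW}).

\section{Proofs}
\label{sec:pf}

\subsection{An auxiliary result}
The following lemma says that a least-squares fit is unlikely to have both a small residual and a large error. The signal need not belong to the subspace.

\begin{lemma}
\label{lmm:fit}
Fix $x\in\reals^n$, $w\in\reals^k$ and an affine subspace $U\subset\reals^n$ of dimension $m$, where $1\le m<k$. Put $\ell=k-m$ and $y=\bA x+w$, and let $\hat u$ minimize $\|y-\bA u\|$ over $u\in U$. Then for all $D,t>0$,
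\begin{equation}
\prob{\|\hat u-x\|^2>nD,\ \|y-\bA\hat u\|^2\le\ell t}\le2\binom km\left(\frac{\e t}{D}\right)^{\ell/2}.
\label{eq:fit}
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $U$ as $u(v)=u_0+\Psi v$, $v\in\reals^m$. The $k\times m$ matrix $\bG=\bA\Psi$ has rank $m$ almost surely, so the minimizer $\hat u=u(\hat v)$ is unique. Define
\[
r(v)=y-\bA u(v),\qquad F=\{v\colon\|u(v)-x\|^2>nD\},\qquad J=\int_F\e^{-\|r(v)\|^2/(2t)}\diff v .
\]
Note that $F$ is deterministic. For a set $I$ of $m$ rows, let $\bG_I$ and $r_I$ be the corresponding parts of $\bG$ and $r$.

Suppose that the event in \eqref{eq:fit} occurs, so that $\hat v\in F$. Since the complement of $F$ is convex, for every $z\in\reals^m$ at least one of the points $\hat v\pm z$ lies in $F$. By Pythagoras' theorem, $\|r(\hat v\pm z)\|^2=\|r(\hat v)\|^2+\|\bG z\|^2\le\ell t+\|\bG z\|^2$. Hence
\[
2J\ge\e^{-\ell/2}\int_{\reals^m}\e^{-\|\bG z\|^2/(2t)}\diff z=\frac{\e^{-\ell/2}(2\pi t)^{m/2}}{\sqrt{\det(\bG\trans\bG)}}.
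\]
By the Cauchy--Binet formula, $\det(\bG\trans\bG)=\sum_I(\det\bG_I)^2\le(\sum_I|\det\bG_I|)^2$. The event therefore implies
\begin{equation}
\sum_I|\det\bG_I|\,J\ge\tfrac12\e^{-\ell/2}(2\pi t)^{m/2}.
\label{eq:lower}
\end{equation}

Next we bound the mean of each summand. For $v\in F$, the residual $r_j(v)=w_j+(\bA(x-u(v)))_j$ depends only on row $j$ of $\bA$, and it is Gaussian with variance greater than $D$. Its density is at most $(2\pi D)^{-1/2}$, so
\begin{equation}
\E\,\e^{-r_j(v)^2/(2t)}\le\sqrt{t/D}.
\label{eq:row}
\end{equation}
Averaging first over the $\ell$ rows outside $I$, by Tonelli's theorem, and then enlarging $F$ to $\reals^m$, we get
\begin{equation}
\E\big[|\det\bG_I|\,J\big]\le\left(\frac tD\right)^{\ell/2}\E\int_{\reals^m}\e^{-\|r_I(v)\|^2/(2t)}\,|\det\bG_I|\diff v
=\left(\frac tD\right)^{\ell/2}(2\pi t)^{m/2},
\label{eq:upper}
\end{equation}
because $|\det\bG_I|$ is the Jacobian of the affine map $v\mapsto r_I(v)$. Markov's inequality applied to \eqref{eq:lower} gives \eqref{eq:fit}.
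\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:pf.main}

\begin{proof}
\emph{Achievability}: We prove \eqref{eq:K}, which implies $\calR_{\rL}(X)\le\gamma$. Fix $0<\epsilon<R-\gamma$ and put
\[
\mu=\min\{\gamma+\epsilon,1\},\qquad m=\lceil\mu n\rceil,\qquad \ell=k-m,
\]
so that $1\le m<k$ for large $n$. Let $S_i=X_i$ if $X_i\in\calA$, and $S_i=*$ otherwise. These symbols are i.i.d.\ with entropy $H_0=(1-\gamma)H(\Pd)+h(\gamma)$.

Call a value of $S^n$ typical if it has at most $m$ stars and probability at least $\e^{-n(H_0+\epsilon)}$. Each typical string defines an $m$-dimensional affine subspace, obtained by fixing its first $n-m$ unstarred coordinates and leaving the others free. Let $\calU$ be the family of these subspaces, and let $\Omega$ be the event that $X^n$ lies in one of them. Then $|\calU|\le\e^{n(H_0+\epsilon)}$, and $\mathbb{P}(\Omega)\to1$ by the weak law of large numbers.

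Given $Y^k=\bA X^n+\sigma N^k$, let $\hat X^n$ minimize $\|Y^k-\bA u\|$ over the union of these subspaces, and let $\rho$ be the minimum. Set
\[
K_\epsilon=\exp\left(1+\frac{2\,(H_0+2\epsilon+R\,h(\mu/R))}{R-\mu}\right).
\]
Since $R\,h(\gamma/R)=\gamma\log\frac R\gamma+(R-\gamma)\log\frac R{R-\gamma}$, we have $K_\epsilon\to K$ as $\epsilon\to0$. Condition on $(X^n,N^k)$ and apply Lemma~\ref{lmm:fit}, with $t=D/K_\epsilon$, to each $U\in\calU$. The union bound and $\binom km\le\e^{kh(m/k)}$ give, for every $D>0$,
\begin{equation}
\prob{\|\hat X^n-X^n\|^2>nD,\ K_\epsilon\rho^2\le\ell D}
\le\delta_n\triangleq2|\calU|\binom km\left(\frac{\e}{K_\epsilon}\right)^{\ell/2}\le\e^{-\epsilon n+o(n)}.
\label{eq:union}
\end{equation}

On $\Omega$, let $U$ be the first member of $\calU$, in a fixed order, that contains $X^n$. The least residual over $U$ is $\sigma\|\Pi N^k\|$, where $\Pi$ projects onto the orthogonal complement of $\bA(U-X^n)$. This projection has rank $\ell$ and is determined by $(X^n,\bA)$, so
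\begin{equation}
\E[\rho^2\mathbf 1_\Omega]\le\ell\sigma^2.
\label{eq:res}
\end{equation}
Fix $L>0$ and let $Z=\min\{4L^2,\frac1n\|\hat X^n-X^n\|^2\}$. By \eqref{eq:union} and \eqref{eq:res},
\begin{align}
\E Z&=\int_0^{4L^2}\prob{\|\hat X^n-X^n\|^2>nD}\diff D\nonumber\\
&\le4L^2\big(\delta_n+\mathbb{P}(\Omega^{\mathrm c})\big)+\int_0^\infty\prob{\Omega,\ K_\epsilon\rho^2>\ell D}\diff D
\ \le\ o(1)+K_\epsilon\sigma^2.
\label{eq:tail}
\end{align}

Finally, let $[\,\cdot\,]_L$ clip each coordinate to $[-L,L]$, and use $[\hat X^n]_L$ as the estimate. Since $\frac1n\|[\hat X^n]_L-[X^n]_L\|^2\le Z$, the triangle inequality gives
\begin{equation}
\sqrt{D_{\rL}(X,R,\sigma^2)}\le\sqrt{K_\epsilon\sigma^2}+\sqrt{\E(X-[X]_L)^2}.
\label{eq:clip}
\end{equation}
Letting $L\to\infty$ and $\epsilon\to0$ proves \eqref{eq:K}.

\medskip
\emph{Converse}: We show that $\calR^*(X)\ge\gamma$. Assume that $\gamma>0$ and $\zeta^*(X,R)<c<\infty$, and fix $0<\beta<\gamma$. Let $B$ be the set of points outside $\calA$ at which the density of $\Pc$ is at most $M$. Since $P_X(B)\to\gamma$ as $M\to\infty$, we can fix $M$ and $\lambda>0$ such that $P_X(B)-c/\lambda^2\ge\beta$.

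Let $0<\sigma<1/(2M\lambda)$. For large $n$ there are an admissible encoder and an estimate $\hat X^n$ with $\E\|\hat X^n-X^n\|^2\le nc\sigma^2$. Let $p_i$ and $q_i$ be the probabilities of $\{X_i\in B,\ |X_i-\hat X_i|\le\lambda\sigma\}$ under the joint law of $(X_i,\hat X_i)$ and under the product of its marginals. Markov's inequality gives $\sum_ip_i\ge n\beta$, and the density bound gives $q_i\le2M\lambda\sigma$. Therefore
\begin{align}
n\left(\beta\log\frac1{2M\lambda\sigma}-\log2\right)&\le\sum_{i=1}^nI(X_i;\hat X_i)\label{eq:c1}\\
&\le I(X^n;Y^k)\label{eq:c2}\\
&\le k\left(\frac12\log(1+\sigma^{-2})+\calD(N)\right),\label{eq:c3}
\end{align}
where
\begin{itemize}
\item \eqref{eq:c1}: by data processing, $I(X_i;\hat X_i)$ is at least the binary divergence between $p_i$ and $q_i$, which is at least $p_i\log\frac1{q_i}-\log2$;
\item \eqref{eq:c2}: the $X_i$ are independent and $\hat X^n$ is a function of $Y^k$;
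\item \eqref{eq:c3}: by the power constraint, the differential entropy of $Y^k$ is at most $\frac k2\log(2\pi\e(1+\sigma^2))$, while that of $\sigma N^k$ is $\frac k2\log(2\pi\e\sigma^2)-k\calD(N)$.
\end{itemize}
Use $k\le Rn$, divide by $n\log\frac1\sigma$ and let $\sigma\to0$. This gives $\beta\le R$, and hence $\gamma\le R$.

\medskip
\emph{Ordering}: It remains to show that $\zeta^*\le\zeta^*_{\rL}\le4\zeta_{\rL}$. The first inequality holds because $x\mapsto\bH(x-\E X^n)$ is an admissible encoder when $\|\bH\|_{\rF}^2\le k$. For the second, recall that a nonnegative random variable exceeds twice its mean with probability less than $\frac12$. Thus some realization $\mathbf A$ of $\bA$ has $\|\mathbf A\|_{\rF}^2\le2k$ and, at noise variance $2\sigma^2$, an MMSE at most twice the ensemble average. Taking $\bH=\mathbf A/\sqrt2$ yields $D^*_{\rL}(X,R,\sigma^2)\le2D_{\rL}(X,R,2\sigma^2)$.

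Altogether, $\gamma\le\calR^*(X)\le\calR^*_{\rL}(X)\le\calR_{\rL}(X)\le\gamma$, which is \eqref{eq:threshold}.
\end{proof}

\section{Concluding remarks}
The proof gives the constant in \eqref{eq:K} a counting interpretation. It solves
\[
\frac{R-\gamma}2\log\frac K\e=H_0+R\,h\left(\frac\gamma R\right).
\]
The right-hand side is the exponential growth rate of the number of ways to choose a typical subspace and $\gamma n$ of the $Rn$ rows. The left-hand side is the rate at which the remaining rows reject a wrong point. The Gaussian distribution of the matrix is used only for full rank and for the one-dimensional estimate \eqref{eq:row}, which is why the same constant appears in Theorem~\ref{thm:univ}. The decoder searches exponentially many subspaces, so the argument makes no claim about efficient reconstruction.

\appendix
\section{Proof of Theorem~\ref{thm:univ}}
\label{app:univ}

The converse does not involve $\bA$, and the ordering step uses only $\E\|\bA\|_{\rF}^2=k$. We adapt the achievability proof in three steps. Let $\|z\|_{(j)}$ be the distance from $z$ to the set of vectors with at most $j$ nonzero entries, and put $s=\lceil\sqrt n\rceil$.

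We use the Kolmogorov--Rogozin inequality \cite{Esseen}. With $Q(V,\lambda)=\sup_b\prob{b\le V\le b+\lambda}$, it states that for independent real random variables $V_i$ and any $\lambda>0$,
\begin{equation}
Q\Big(\sum_iV_i,\lambda\Big)\le C\Big(\sum_i\big(1-Q(V_i,\lambda)\big)\Big)^{-1/2},
\label{eq:KR}
\end{equation}
where $C$ is an absolute constant.

\medskip
\emph{One row.} Fix $D,t>0$, let $\phi(r)=\e^{-r^2/(2t)}$, and let $W_1,\ldots,W_n$ be independent copies of $W$. In place of \eqref{eq:row}, we claim that
\begin{equation}
\kappa_n\triangleq\sup\Big\{\E\,\phi\Big(w+\sum_ic_iW_i\Big)\colon w\in\reals,\ \|c\|_{(s)}^2>D\Big\}\le\sqrt{t/D}+o(1).
\label{eq:kappa}
\end{equation}
Conditioning on some of the $W_i$ merely changes $w$, so terms of the sum may be discarded. Put $\eta=n^{-1/8}$ and consider two cases.
\begin{enumerate}
\item More than $s$ coefficients satisfy $|c_i|>\eta$. Keep only these, and fix $\lambda_0>0$ with $Q(W,\lambda_0)<1$. By \eqref{eq:KR}, the sum falls in any given interval of length $\lambda_0\eta$ with probability $O(s^{-1/2})$. Partitioning $\reals$ into such intervals bounds the expectation by $O(\eta^{-1}s^{-1/2})=o(1)$.
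\item Otherwise, the coefficients with $|c_i|\le\eta$ have sum of squares greater than $D$. Keep a subset of them whose sum of squares lies in $(D,D+\eta^2]$. Along any sequence of such choices, the sum converges in law to $\calN(0,D)$ by Lindeberg's central limit theorem. The translates of $\phi$ are uniformly bounded and uniformly Lipschitz, so the expectation is at most $\sqrt{t/D}+o(1)$, uniformly in $w$ and $c$.
\end{enumerate}

\emph{One subspace.} In the setting of Lemma~\ref{lmm:fit}, we now have
\begin{equation}
\prob{\operatorname{rank}\bG=m,\ \|\hat u-x\|_{(2s)}^2>nD,\ \|y-\bA\hat u\|^2\le\ell t}\le2\binom km(\sqrt\e\,\kappa_n)^\ell.
\label{eq:fit2}
\end{equation}
To see this, repeat the proof of the lemma with $F=\{v\colon\|u(v)-x\|_{(s)}^2>nD\}$. If both points $\hat v\pm z$ were outside $F$, averaging their sparse approximations would give $\|\hat u-x\|_{(2s)}^2\le nD$. Hence \eqref{eq:lower} holds on the event in \eqref{eq:fit2}. The upper bound \eqref{eq:upper} holds with $\kappa_n$ in place of $\sqrt{t/D}$, since a singular $\bG_I$ contributes zero.

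\medskip
\emph{The decoder.} Minimize the residual only over those $U\in\calU$ on which $\bA$ is injective, and output zero if there are none. Add to the event $\Omega$ the requirement that $\bA$ be injective on the first member of $\calU$ containing $X^n$. Given $X^n$, this asks that $m$ specified columns be linearly independent.

To bound the probability that they are not, we follow Odlyzko \cite{Odlyzko}. In a linear subspace of $\reals^k$ of dimension $d<m$, some $d$ coordinates determine all the others. An independent column therefore lies in that subspace with probability at most $p^\ell$, where $p=\sup_b\prob{W=b}<1$. Revealing the columns one at a time shows that they are dependent with probability at most $mp^\ell\to0$. Thus $\mathbb{P}(\Omega)\to1$ and \eqref{eq:res} remain true.

Redefine $Z=\min\{4L^2,\frac1n\|\hat X^n-X^n\|_{(2s)}^2\}$. For each fixed $D>0$, apply \eqref{eq:kappa} and \eqref{eq:fit2} with $t=D/K_\epsilon$. The union bound over $\calU$ gives
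\[
\prob{\Omega,\ Z>D,\ K_\epsilon\rho^2\le\ell D}\le\e^{-\epsilon n+o(n)}\to0.
\]
Integrating over $D\in(0,4L^2)$ as in \eqref{eq:tail}, and using bounded convergence, we get $\E Z\le K_\epsilon\sigma^2+o(1)$. After clipping, each of the $2s$ ignored coordinates contributes at most $4L^2$ to the squared error, so
\[
\frac1n\big\|[\hat X^n]_L-[X^n]_L\big\|^2\le Z+\frac{8sL^2}{n}.
\]
This gives \eqref{eq:clip}, and hence \eqref{eq:K}. \qed

\end{document}
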